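\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\E}[2]{\mathrel{E^{#1}_{#2}}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{On the number of equivalence classes at strong limit cardinals
of countable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
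Let $\lambda$ be an uncountable strong limit cardinal of countable
cofinality. We prove in ZFC, without large cardinals, that Silver's
dichotomy holds for every equivalence relation on ${}^\lambda2$ that
is obtained from smooth relations by transfinitely iterating unions,
intersections and jumps of length $\lambda$: there are either at most
$\lambda$ classes or perfectly many. The same holds for the relation
of being at finite distance in a lower semicontinuous pseudometric.
Call a group prodiscrete if it is a closed subgroup of a product of
$\lambda$ discrete groups of size $\le\lambda$. We deduce that such a
group has at most $\lambda^+$ or exactly $2^\lambda$ orbits on every
analytic family of structures, and that the image of a continuous
homomorphism between two such groups has index at most $\lambda$ or
exactly $2^\lambda$. Hence no group $\Ext^n_R(A,B)$ and no derived
limit computed from data of size $\le\lambda$ has cardinality strictly
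between $\lambda$ and $2^\lambda$. Silver's dichotomy for arbitrary
Borel relations is not settled here.
\end{abstract}

\section{Introduction}

This paper is about the number of classes of a definable equivalence
relation on the subsets of an uncountable cardinal. On the reals the
answer is rigid. A coanalytic relation has countably many or perfectly
many classes (Silver \cite{Si}), and an analytic relation has at most
$\aleph_1$ or perfectly many (Burgess \cite{Bu}). Shelah and
V\"ais\"anen \cite{ShVa} showed that nothing of this kind is provable
at an uncountable regular $\kappa$: subject to obvious closure
conditions, the numbers of classes of $\Sigma^1_1$ relations can be
prescribed by forcing. Even for Borel relations, Silver's dichotomy at
$\kappa$ fails in $L$ \cite{FK}, although it is consistent \cite{Fr}.
At a singular strong limit cardinal of uncountable cofinality, every
cardinal up to the size of the power set occurs in ZFC as the size of
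a first derived limit \cite{ShVa2}.

Among the singular strong limit cardinals $\lambda$, this leaves those
of countable cofinality, such as $\beth_\omega$. Shelah \cite{Sh664}
singled them out as a place where the classical dichotomies might
survive. There are two kinds of positive results in ZFC. The first is
the perfect set theorem for analytic sets (Stone \cite{St}; see
Dimonte and Motto Ros \cite{DM}), which counts the classes of smooth
relations. The second consists of the theorems of Grossberg and Shelah
\cite{GS1,GS2} and Shelah \cite{Sh664} on the $p$-rank of
$\Ext(G,\mathbb Z)$ and on quotients of inverse limits of
$\omega$-sequences of groups. Beyond these, the known method uses large
cardinals in place of Baire category, which is not available at
$\lambda$. Shelah \cite{Sh724} proved that a simply definable relation
which separates any two points differing in exactly one coordinate has
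perfectly many classes when $\lambda$ is a limit of measurable
cardinals, and he showed that this can fail in $L$. Dimonte and Shi
\cite{DS} have pursued Silver's theorem along the same lines.

We show that large cardinals are not needed for a wide class of
relations, which we call stratified. The class contains the smooth
relations and is closed under unions, intersections and
Friedman--Stanley jumps of length $\lambda$. So it contains, for
instance, the analogues of $E_0$, $E_1$ and $=^+$ and all their
transfinite iterations. Every stratified relation has at most
$\lambda$ or perfectly many classes on every analytic set. From this
we derive the same dichotomy for relations of $\ell_\infty$ type, and
Burgess's theorem for the orbits of prodiscrete groups. For cosets we
get more: if $\pi:K\to V$ is a continuous homomorphism of prodiscrete
groups, then
\[
 [V:\pi[K]]\le\lambda\qquad\text{or}\qquad[V:\pi[K]]=2^\lambda .
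\]
Here the groups need not be metrizable, and nothing is assumed about
the complexity of $\pi[K]$. This allows us to pass from
$\Ext(G,\mathbb Z)$ to all $\Ext$ groups with arbitrary coefficients
of size $\lambda$, and from towers to arbitrary inverse systems.

We fall short of the full analogue of Silver's theorem. We do not know
whether ZFC proves the dichotomy for every Borel equivalence relation
on ${}^\lambda2$, and our results do not cover isomorphism of arbitrary
structures of size $\lambda$.

Section \ref{sec:large} contains the one combinatorial tool, a lemma
which shrinks a set until it decides fewer than $\lambda$ given
ideals. In Section \ref{sec:basic} we define stratified relations and
approximate orbit relations by them. The approximations are a form of
Scott analysis, related to the ranks of \cite{GS2}. They use the device
of cutting a small set into countably many pieces which are dealt with
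at different times, as in the game of \cite{Sh797}.

The theorem is stated and proved in Section \ref{sec:main}. The idea
is as follows. We build a tree of sets, each of which decides, for more
and more auxiliary relations, whether it meets more than $\lambda$ of
their classes. Along each branch, a relation which keeps many classes
passes this property on to relations of lower rank, and finally to a
function. A value of that function is then fixed for the first time at
some node, and we arrange that it differs from all values fixed
earlier anywhere in the tree. This last step is in the spirit of the
free subtree and $\Delta$-system theorems of Rubin and Shelah
\cite{RS}. No two branches ever have to be generic over each other,
which is why no measures are needed.

Section \ref{sec:remarks} gives the homological consequences and says
where the method stops.

\section{Shrinking large sets}\label{sec:large}

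From now on $\lambda$ is an uncountable strong limit cardinal of
cofinality $\omega$. Fix cardinals $\omega=\lambda_0<\lambda_1<\cdots$
with supremum $\lambda$ and $2^{\lambda_n}\le\lambda_{n+1}$. Let
$X={}^\lambda2$, and write $x|n$ for $x\res\lambda_n$. The sets
$\{y:y|n=x|n\}$ form a base for the topology of $X$, of size
$\lambda$.

The \emph{Borel} sets form the least family which contains the open
sets and is closed under complements and unions of size $\lambda$.
This family is generated by the sets $\{x:x(\xi)=1\}$. So we may
identify $X$ with ${}^\lambda X$, or with the power set of any set of
size $\lambda$, without changing the Borel sets. A set is
\emph{analytic} if it is the projection of a closed set. The following
is proved in \cite[Chapter 5]{DM}.

\begin{fact}\label{fact:analytic}
\begin{enumerate}
\item Borel sets are analytic, and the analytic sets are closed under
unions and intersections of size $\lambda$. In particular, the graph
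of the restriction of a Borel map to an analytic set is analytic.
\item Any two disjoint analytic sets are separated by a Borel set.
\end{enumerate}
\end{fact}

Let $\Pi=\prod_{n<\omega}\lambda_n$, with the product of the discrete
topologies. It has cardinality $\lambda^\omega=2^\lambda$. A
\emph{node} is an element of some $\prod_{k<n}\lambda_k$. An
equivalence relation has \emph{perfectly many classes on} $A$ if there
is a continuous map from $\Pi$ into $A$ which sends distinct points to
inequivalent points. It then has $2^\lambda$ classes on $A$.

Ideals are allowed to be improper.

\begin{definition}
Let $\cP$ be a family of ideals on a set $A$. A set $B\subseteq A$ is
\emph{$\cP$-large} if there are no sets $N_I\in I$, for $I\in\cP$,
with $B\subseteq\bigcup_{I\in\cP}N_I$.
\end{definition}

A $\cP$-large set is nonempty and belongs to no $I\in\cP$. If all
members of $\cP$ are $\mu^+$-complete, then the sets which are not
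$\cP$-large form a $\mu^+$-complete ideal.

\begin{lemma}\label{lem:decide}
Let $\kappa$ be infinite and $2^\kappa\le\mu$. Let $\cP$ and $\cQ$ be
families of $\mu^+$-complete ideals on $A$ with $|\cQ|\le\kappa$, and
let $B$ be $\cP$-large. Then there are $B'\subseteq B$ and
$\cQ'\subseteq\cQ$ such that $B'$ is $(\cP\cup\cQ')$-large and
$B'\in I$ for every $I\in\cQ\setminus\cQ'$.
\end{lemma}

\begin{proof}
Suppose not. For each $I\in\cP\cup\cQ$ we define an increasing
sequence $\langle N_{I,\xi}:\xi<\kappa^+\rangle$ of members of $I$. We
begin with the empty set and take unions at limits. Given the sets
with index $\xi$, put
\[
 B_{\xi,\cQ'}=B\cap\bigcap_{I\in\cQ\setminus\cQ'}N_{I,\xi}
 \qquad(\cQ'\subseteq\cQ).
\]
By our assumption this set is not $(\cP\cup\cQ')$-large. There are at
most $\mu$ sets $\cQ'$, so we can choose the sets with index $\xi+1$
in such a way that
\[
 B_{\xi,\cQ'}\subseteq\bigcup_{I\in\cP\cup\cQ'}N_{I,\xi+1}
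 \qquad\text{for all }\cQ'\subseteq\cQ .
\]
Since $\kappa^+\le\mu$ and $B$ is $\cP$-large, some $x\in B$ lies in
no $N_{I,\xi}$ with $I\in\cP$. The sets
$\cQ_\xi=\{I\in\cQ:x\notin N_{I,\xi}\}$ decrease, so
$\cQ_\xi=\cQ_{\xi+1}$ for some $\xi<\kappa^+$. Now
$x\in B_{\xi,\cQ_\xi}$. Hence $x\in N_{I,\xi+1}$ for some
$I\in\cP\cup\cQ_{\xi+1}$, which is impossible.
\end{proof}

\begin{conclusion}\label{con:shrink}
Let $\cI$ be a family of at most $\lambda_n$ many $\lambda^+$-complete
ideals on $A$, and let $\Phi$ be a set of at most $\lambda_n$
functions with domain $A$. Suppose $\cP\subseteq\cI$ and $B$ is
$\cP$-large. Then there are $B'\subseteq B$ and $\cP'$ with
$\cP\subseteq\cP'\subseteq\cI$ such that
\begin{enumerate}
\item $B'\in I$ for every $I\in\cI\setminus\cP'$;
\item for every set $W$ of size $\le\lambda_{n+1}$, the following set
is $\cP'$-large:
\[
 \{x\in B':\varphi(x)\notin W\text{ for all $\varphi\in\Phi$ that are
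 not constant on }B'\}.
\]
\end{enumerate}
\end{conclusion}

\begin{proof}
Lemma \ref{lem:decide}, with $\mu=\lambda$ and $\cQ=\cI$, gives $\cP'$
and a $\cP'$-large $B_1\subseteq B$ satisfying (a). Now let
$\mu=2^{\lambda_{n+1}}$, and let $I_\varphi$ be the ideal of sets on
which $\varphi$ takes at most $\mu$ values. A second application of
the lemma gives $B_2\subseteq B_1$ and $\Phi'\subseteq\Phi$ such that
$B_2$ is large for $\cP''=\cP'\cup\{I_\varphi:\varphi\in\Phi'\}$ and
$B_2\in I_\varphi$ for all $\varphi\in\Phi\setminus\Phi'$.

The values of the functions in $\Phi\setminus\Phi'$ partition $B_2$
into at most $\mu^{\lambda_n}=\mu$ pieces. Let $B'$ be a
$\cP''$-large piece. The functions in $\Phi$ which are not constant on
$B'$ are exactly those in $\Phi'$. Since
$\varphi^{-1}[W]\in I_\varphi$, clause (b) follows.
\end{proof}

\section{Basic facts on stratified equivalence relations}
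\label{sec:basic}

All Borel maps in this section go from $X$ into $X$.

\begin{definition}\label{def:strat}
The \emph{stratified} relations form the least family of Borel
equivalence relations on $X$ which contains a Borel equivalence
relation $F$ whenever one of the following holds.
\begin{itemize}
\item[(S)] $F$ is smooth: for some Borel map $g$, we have
$z\mathrel Fz'$ iff $g(z)=g(z')$.
\item[(U)] There are stratified relations $F_i\subseteq F$ and Borel
maps $e_i$, for $i<\lambda$, such that $z\mathrel Fz'$ implies
$z\mathrel{F_i}e_i(z')$ for some $i$.
\item[(J)] There are stratified relations $F_i$ and Borel maps $e_i$,
for $i<\lambda$, with the two properties below, where
\[
 \inv(z)=\{(F_i,[e_i(z)]_{F_i}):i<\lambda\}.
\]
First, $z\mathrel Fz'$ implies $\inv(z)=\inv(z')$. Second, for every
set $M$ of size $\le\lambda$ the relation $F_M$ is stratified. Here
$F_M$ agrees with $F$ on the $F$-invariant Borel set
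$Z_M=\{z:\inv(z)\subseteq M\}$, and all points outside $Z_M$ are
$F_M$-equivalent.
\end{itemize}
\end{definition}

The inductive definition gives each stratified $F$ an ordinal rank. We
fix for each $F$ one clause, together with witnessing data in which
all the relations $F_i$ and $F_M$ have smaller rank. We call this
clause the \emph{type} of $F$. Observe that $F\subseteq F_M$ in type
(J).

The \emph{jump} of $F$ relates $(z_i)_{i<\lambda}$ and
$(z'_i)_{i<\lambda}$ when the two sequences meet the same $F$-classes
\cite{FS}.

\begin{lemma}\label{lem:closure}
The following are stratified: an equivalence relation which is a union
of at most $\lambda$ stratified relations; an intersection of at most
$\lambda$ stratified relations; the jump of a stratified relation.
\end{lemma}

\begin{proof}
For unions use (U) with $e_i=\mathrm{id}$. Next, given any stratified
$F_i$ and Borel $e_i$, let $F$ be the Borel relation
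$\inv(z)=\inv(z')$. Each $F_M$ is smooth, as is shown by the map which
sends $z\in Z_M$ to the subset $\inv(z)$ of $M$ and has one other
value outside $Z_M$. So $F$ satisfies (J). Taking $e_i=\mathrm{id}$
gives intersections. Taking all $F_i$ equal, and $e_i$ the $i$th
projection, gives jumps.
\end{proof}

\begin{definition}\label{def:prodiscrete}
A group is \emph{prodiscrete} if it is a closed subgroup $K$ of a
product $\prod_{i<\lambda}D_i$ of discrete groups of size
$\le\lambda$, with the product topology. Suppose that each $D_i$ acts
on a set $\Omega_i$, and that the disjoint union $\Omega$ of these
sets has size $\lambda$. Then $K$ acts on the power set of $\Omega$,
which we identify with $X$. We call this a \emph{shift action} of $K$.
\end{definition}

Every continuous action of $K$ on a discrete set $\Omega$ of size
$\lambda$ has this form. Indeed, an open normal subgroup fixes each
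orbit pointwise, and we may add the quotient by it as a new factor.
Thus shift actions include the action of $K$ on all structures with
universe $\Omega$ in a relational vocabulary of size $\le\lambda$.

For the rest of the section fix a shift action. Write each $D_i$ as an
increasing union of subgroups $D_i^m$, $m<\omega$, with
$|D_i^m|\le\lambda_m$.

\begin{definition}\label{def:schedule}
A \emph{schedule} of length $n\ge1$ is a function
$\sigma:\lambda_n\to\omega$. The empty function is the schedule of
length $0$. A \emph{successor} of $\sigma$ is a schedule of length
$n+1$ which extends it. For $\sigma$ of length $n$ put
\begin{align*}
 a(\sigma)&=\{i\in\dom\sigma:\sigma(i)\le n\},\qquad
 \Omega(\sigma)=\textstyle\bigcup_{i\in a(\sigma)}\Omega_i,\\
 K_\sigma&=\{g\in K:g(i)\in D_i^{\sigma(i)}
   \text{ for all }i\in\dom\sigma\},\\
 N_\sigma&=\{g\in K_\sigma:g(i)=1\text{ for all }i\in a(\sigma)\}.
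\end{align*}
By recursion on $\beta<\lambda^+$, let $x\E\beta\sigma y$ hold iff $x$
and $y$ agree on $\Omega(\sigma)$ and for every $\alpha<\beta$ there
are a successor $\tau$ of $\sigma$ and $g\in N_\sigma\cap K_\tau$ with
$x\E\alpha\tau gy$. We call $(\tau,g)$ a \emph{witness} for $\alpha$.
\end{definition}

There are $\lambda$ schedules, and $N_\emptyset=K$. The group
$N_\sigma$ is normal in $K_\sigma$ and has index at most
$2^{\lambda_n}<\lambda$. If $\sigma\le\sigma'$ pointwise and the two
have the same length, then $K_\sigma\subseteq K_{\sigma'}$,
$N_\sigma\subseteq N_{\sigma'}$ and
$\Omega(\sigma')\subseteq\Omega(\sigma)$. Given finitely many
successors of $\sigma$ and finitely many elements of $K_\sigma$, there
is a successor $\tau$ which dominates the former and for which
$K_\tau$ contains the latter. Finally, if each $\sigma_{n+1}$ is a
successor of $\sigma_n$, then the sets $a(\sigma_n)$ increase and
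their union is $\lambda$.

\begin{lemma}\label{lem:approx}
Let $\sigma$ be a schedule and $\beta<\lambda^+$.
\begin{enumerate}
\item $E^\beta_\sigma\subseteq E^\alpha_\sigma$ for $\alpha<\beta$;
$E^\beta_\tau\subseteq E^\beta_\sigma$ for every successor $\tau$ of
$\sigma$; and $E^\beta_\sigma\subseteq E^\beta_{\sigma'}$ for every
$\sigma'\ge\sigma$ of the same length.
\item If $x\E\beta\sigma y$ and $k\in K_\sigma$, then
$kx\E\beta\sigma ky$.
\item $E^\beta_\sigma$ is an equivalence relation, and
$ux\E\beta\sigma x$ for all $u\in N_\sigma$.
\item $E^\beta_\sigma$ is stratified.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$, for all $\sigma$ at once. The
requirements about agreement on $\Omega(\sigma)$ are clear in each
case, so we only give witnesses for a fixed $\alpha<\beta$.

(a) The first inclusion is immediate. For the second, $(\tau,1)$ is a
witness. For the third, replace a witness $(\tau,g)$ by $(\tau',g)$,
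where $\tau'$ extends $\sigma'$ and agrees with $\tau$ outside
$\dom\sigma$. The induction hypothesis also shows that in a witness
$(\tau,g)$ we may replace $\tau$ by any larger successor of $\sigma$.

(b) Take a witness $(\tau,g)$ with $k\in K_\tau$. Then
$(\tau,kgk^{-1})$ is a witness for $kx$ and $ky$.

(c) If $u\in N_\sigma\cap K_\tau$, then $(\tau,u)$ is a witness for
$ux$ and $x$. This includes reflexivity. Suppose that
$x\E\alpha\tau gy$ and $y\E\alpha\tau g'z$, where we have passed to a
common $\tau$. By the induction hypothesis, $y\E\alpha\tau g^{-1}x$
and $x\E\alpha\tau gg'z$. This gives symmetry and transitivity.

(d) Let $R^\alpha$ be the set of pairs which have a witness for
$\alpha$. By the computation in (c) it is an equivalence relation, and
it contains $E^\alpha_\tau$ for every successor $\tau$. By (c) for
$E^\alpha_\tau$, whether $(\tau,g)$ is a witness depends only on
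$\tau$ and the coset $N_\tau g$. So one list of at most $\lambda$
pairs $(\tau,g)$, independent of $\alpha$, suffices as witnesses.
Hence $R^\alpha$ is Borel and satisfies (U), with the maps
$y\mapsto gy$. Now $E^\beta_\sigma$ is the intersection of a smooth
relation and the $R^\alpha$ for $\alpha<\beta$. Apply Lemma
\ref{lem:closure}.
\end{proof}

\begin{conclusion}\label{con:orbits}
Two points $x$ and $y$ lie in the same $K$-orbit iff
$x\E\beta\emptyset y$ for all $\beta<\lambda^+$.
\end{conclusion}

\begin{proof}
One direction is Lemma \ref{lem:approx}(c). For the other, write
$E^\infty_\sigma=\bigcap_{\beta<\lambda^+}E^\beta_\sigma$. If
$x\E\infty\sigma y$, then one pair $(\tau,g)$ from the list in the last
proof is a witness for unboundedly many $\alpha$. So
$x\E\infty\tau gy$. Starting from $\sigma_0=\emptyset$, we obtain
successive schedules $\sigma_n$ and elements $g_n\in N_{\sigma_n}$
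with $x\E\infty{\sigma_n}g_{n-1}\cdots g_0y$. For $i\in a(\sigma_n)$ we
have $g_k(i)=1$ for all $k\ge n$. Hence the products
$g_{n-1}\cdots g_0$ converge to some $g\in K$, and $x=gy$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that for all $k\ge n$ the schedule $\sigma_{k+1}$ is a
successor of $\sigma_k$ and $y_{k+1}\E\beta{\sigma_k}y_k$. Then the
$y_k$ are eventually constant on each $\Omega_i$, and their limit $y$
satisfies $y\E\beta{\sigma_n}y_n$.
\end{lemma}

\begin{proof}
All $y_l$ with $l\ge k$ agree on $\Omega(\sigma_k)$. So the limit
exists and agrees with $y_n$ on $\Omega(\sigma_n)$. We continue by
induction on $\beta$, for all $n$ at once. Let $\alpha<\beta$. The
induction hypothesis gives $y\E\alpha{\sigma_{n+1}}y_{n+1}$. Choose a
witness $(\tau,g)$ with $y_{n+1}\E\alpha\tau gy_n$ and
$\tau\ge\sigma_{n+1}$. Then $y\E\alpha\tau gy_n$, as required.
\end{proof}

\section{Possible numbers of equivalence classes}\label{sec:main}

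\begin{theorem}\label{thm:main}
Let $\lambda$ be an uncountable strong limit cardinal of countable
cofinality, and let $A\subseteq{}^\lambda2$ be analytic.
\begin{enumerate}
\item A stratified equivalence relation has at most $\lambda$ or
perfectly many classes on $A$.
\item The same holds for $E=\bigcup_{n<\omega}F_n$, where the $F_n$
are closed, reflexive and symmetric relations with
$F_n\circ F_n\subseteq F_{n+1}$.
\item An intersection of $\lambda^+$ stratified relations has at most
$\lambda^+$ or perfectly many classes on $A$. This applies to the
orbit relation of every shift action of a prodiscrete group.
\item If $\pi:K\to V$ is a continuous homomorphism of prodiscrete
groups, then $\pi[K]$ has at most $\lambda$ or perfectly many cosets
in $V$. In particular its index is at most $\lambda$ or equal to
$2^\lambda$.
\end{enumerate}
\end{theorem}

In (d) we view $V$ as a subset of $X$, as explained in Subsection
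\ref{sub:cosets}. Clause (b) covers $\{(x,y):d(x,y)<\infty\}$ for
every lower semicontinuous pseudometric $d$ with values in
$[0,\infty]$. The proof takes up the remainder of this section. The
first two subsections prove (a), on which the other clauses depend.

\subsection{Construction of the tree}

Let $E$ be stratified, and suppose that $A$ meets more than $\lambda$
of its classes. For each Borel map $h$ fix a closed set
$C_h\subseteq X^3$ which projects onto the graph of $h\res A$. For
$x\in A$ choose $w_h(x)$ with $(x,h(x),w_h(x))\in C_h$.

A \emph{test} is a pair $(F,f)$, where $F$ is stratified and $f$ is a
Borel map. Let $I(F,f)$ be the ideal of all $N\subseteq A$ such that
$f[N]$ meets at most $\lambda$ classes of $F$. If $F$ has type (J),
put
\[
 J_m(F,f)=\bigcap_{i<\lambda_m}I(F_i,e_i\circ f),\qquad
 J_\omega(F,f)=\bigcap_{m<\omega}J_m(F,f).
\]
All these ideals are $\lambda^+$-complete. A set $N$ belongs to
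$J_\omega(F,f)$ iff
\[
 M(F,f,N)=\bigcup_{x\in N}\inv(f(x))
\]
has size at most $\lambda$.

By recursion on $n$ we define a set $\cH_n$ of Borel maps, a set
$\cT_n$ of tests whose maps lie in $\cH_n$, and sets $A_s\subseteq A$
for the nodes $s$ of length $n$. We start with
$\cH_0=\{\mathrm{id}\}$ and $\cT_0=\{(E,\mathrm{id})\}$.

To get $\cH_{n+1}$, add to $\cH_n$ all maps $e\circ h$, where
$h\in\cH_n$ and $e$ is the map $g$, or a map $e_i$ with
$i<\lambda_{n+1}$, from the data of a relation occurring in $\cT_n$.
To get $\cT_{n+1}$, add to $\cT_n$ the following tests for each
$(F,f)\in\cT_n$:
\begin{itemize}
\item if $F$ has type (U), the tests $(F_i,f)$ for $i<\lambda_{n+1}$;
\item if $F$ has type (J), the tests $(F_i,e_i\circ f)$ for
$i<\lambda_{n+1}$, and the test $(F_M,f)$ with $M=M(F,f,A_s)$ for each
node $s$ of length $n$ such that $A_s\in J_\omega(F,f)$.
\end{itemize}
Let $\cI_n$ consist of the ideals $I(F,f)$ for $(F,f)\in\cT_n$,
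together with the ideals $J_m(F,f)$, $m\le\omega$, for those of type
(J). Let $\Phi_n$ consist of the functions $x\mapsto h(x)|m$ and
$x\mapsto w_h(x)|m$ on $A$, for $h\in\cH_n$ and $m<\omega$. Each of
$\cH_n$, $\cT_n$, $\cI_n$, $\Phi_n$ has size at most $\lambda_n$.

We treat the nodes in a fixed well-order in which shorter nodes come
first. For a node $t$, let $W_t$ be the set of all values which some
$\varphi\in\Phi_{|u|}$ takes constantly on $A_u$, for some node $u$
before $t$. Then $|W_t|\le\lambda_{|t|}$. Let $S_t$ be the set of
functions in $\Phi_{|t|}$ that are not constant on $A_t$. We choose
$A_t$ and $\cP_t\subseteq\cI_{|t|}$ with these properties.
\begin{itemize}
\item[(1)] $I(E,\mathrm{id})\in\cP_t$, and $A_t\in I$ for every
$I\in\cI_{|t|}\setminus\cP_t$.
\item[(2)] If $|W|\le\lambda_{|t|+1}$, then
$\{x\in A_t:\varphi(x)\notin W\text{ for all }\varphi\in S_t\}$ is
$\cP_t$-large.
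\item[(3)] If $t$ is an immediate extension of $s$, then
$A_t\subseteq A_s$, $\cP_s\subseteq\cP_t$, and $\varphi(x)\notin W_t$
for all $x\in A_t$ and $\varphi\in S_s$.
\end{itemize}
For the empty node, apply Conclusion \ref{con:shrink} to $A$ and
$\{I(E,\mathrm{id})\}$. If $t$ is an immediate extension of $s$, apply
it to $\cP_s$ and the set
\[
 \{x\in A_s:\varphi(x)\notin W_t\text{ for all }\varphi\in S_s\},
\]
which is $\cP_s$-large by (2). This completes the construction. Put
$\cH=\bigcup_n\cH_n$ and $\cT=\bigcup_n\cT_n$.

\subsection{The limit points are inequivalent}

Suppose that $\varphi\in\Phi_n$ takes its values in
${}^{\lambda_m}2$, where $m\le n$. Taking $W={}^{\lambda_m}2$ in (2),
we see that $\varphi$ is constant on $A_s$ for every node $s$ of
length $n$. So along each $b\in\Pi$, every $\varphi\in\bigcup_n\Phi_n$
has an eventual constant value, which we denote by $\varphi(b)$. Let
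$x_b$ be the union of the eventual values of the functions
$x\mapsto x|m$. The map $b\mapsto x_b$ is continuous.

For $h\in\cH$ define $h^b$ and $w^b$ in the same way from $h$ and
$w_h$. For every $m$, the triple $(x_b,h^b,w^b)$ agrees below
$\lambda_m$ with $(x,h(x),w_h(x))$ whenever $x\in A_{b\res n}$ and $n$
is large enough. Since $C_h$ is closed, it contains this triple. Hence
\begin{equation}\label{eq:limit}
 x_b\in A\quad\text{and}\quad h(x_b)=h^b\qquad(h\in\cH).
\end{equation}

\begin{lemma}\label{lem:fresh}
Let $f,h\in\cH$, and let $b\ne c$ be in $\Pi$. If $f$ is constant on
no $A_{b\res n}$, then $f(x_b)\ne h(x_c)$.
\end{lemma}

\begin{proof}
Choose $n$ with $f,h\in\cH_n$ and $b\res n\ne c\res n$. Choose $m$
such that $\varphi:x\mapsto f(x)|m$ is not constant on $A_{b\res n}$,
and let $\psi$ be the function $x\mapsto h(x)|m$. Let $t$ be the
shortest initial segment of $b$ such that $\varphi$ is constant on
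$A_t$; so $|t|>n$. Let $u$ be the shortest initial segment of $c$ of
length at least $n$ such that $\psi$ is constant on $A_u$. Then
$t\ne u$.

If $u$ comes before $t$, then $\psi(c)\in W_t$, while
$\varphi(b)\notin W_t$ by (3). If $t$ comes before $u$, then
$|u|\ge|t|>n$, so $\psi$ is not constant at the predecessor of $u$. In
this case $\varphi(b)\in W_u$, while $\psi(c)\notin W_u$ by (3). Thus
$\varphi(b)\ne\psi(c)$, and the lemma follows from \eqref{eq:limit}.
\end{proof}

Say that $b$ \emph{avoids} an ideal $I$ if $A_{b\res n}\notin I$ for
all $n$. By (1)--(3),
\begin{equation}\label{eq:avoid}
 \text{if $I\in\cI_n$ and $A_{b\res n}\notin I$, then $b$ avoids $I$.}
\end{equation}
Indeed, such an $I$ belongs to $\cP_{b\res k}$ for all $k\ge n$, and
$A_{b\res k}$ is $\cP_{b\res k}$-large.

\begin{lemma}\label{lem:induction}
Suppose that $(F,f)\in\cT$ and $b$ avoids $I(F,f)$. Then $f(x_b)$ and
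$h(x_c)$ are $F$-inequivalent for all $h\in\cH$ and all $c\ne b$.
\end{lemma}

\begin{proof}
We use induction on the rank of $F$. Note that $\cH$ is closed under
composition on the left with all the maps in the data of $F$.

\emph{Type (S).} The map $g\circ f$ is constant on no $A_{b\res n}$.
Apply Lemma \ref{lem:fresh} to $g\circ f$ and $g\circ h$.

\emph{Type (U).} Since $F_i\subseteq F$, we have
$I(F_i,f)\subseteq I(F,f)$. So $b$ avoids $I(F_i,f)$, and
$(F_i,f)\in\cT$. By the induction hypothesis, $f(x_b)$ is not
$F_i$-equivalent to $e_i(h(x_c))$ for any $i$. Hence it is not
$F$-equivalent to $h(x_c)$.

\emph{Type (J).} Choose $n$ with $(F,f)\in\cT_n$. There are two cases.

Suppose first that $A_{b\res n}\notin J_\omega(F,f)$. Then
$A_{b\res n}\notin J_m(F,f)$ for some $m<\omega$, and $b$ avoids
$J_m(F,f)$ by \eqref{eq:avoid}. Take $k>\max(m,n)$. For some
$i<\lambda_m$ we have $A_{b\res k}\notin I(F_i,e_i\circ f)$. This ideal
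belongs to $\cI_k$, so $b$ avoids it. By the induction hypothesis,
$e_i(f(x_b))$ is not $F_i$-equivalent to $e_j(h(x_c))$ for any
$j<\lambda$. Thus $\inv(f(x_b))\ne\inv(h(x_c))$, and the two points
are $F$-inequivalent.

Now suppose that $A_{b\res n}\in J_\omega(F,f)$. Let
$M=M(F,f,A_{b\res n})$, so that $(F_M,f)\in\cT$. The set
$f[A_{b\res n}]$ is contained in $Z_M$, where $F_M$ agrees with $F$.
Hence $b$ avoids $I(F_M,f)$. By the induction hypothesis, $f(x_b)$ and
$h(x_c)$ are $F_M$-inequivalent. Since $F\subseteq F_M$, we are done.
\end{proof}

By (1) and (2), every $b$ avoids $I(E,\mathrm{id})$. Lemma
\ref{lem:induction} with $h=\mathrm{id}$ now shows that the points
$x_b$ are pairwise $E$-inequivalent. This proves (a).

\subsection{Unions of closed relations}

Let $E$ and the $F_n$ be as in (b). Call a subset of $A$ large if it
meets more than $\lambda$ classes, and suppose that $A$ is large. Fix
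a closed set projecting onto $A$, and choose a witness $w(x)$ for each
$x\in A$. We construct large sets $A_s$, decreasing along the tree of
nodes, such that for $s$ of length $n$:
\begin{itemize}
\item $x|n$ and $w(x)|n$ are constant on $A_s$;
\item for $\xi\ne\eta$, the product of the closures of
$A_{s^\frown\xi}$ and $A_{s^\frown\eta}$ is disjoint from $F_n$.
\end{itemize}
The first requirement can always be met by shrinking, as it splits a
set into fewer than $\lambda$ pieces.

For the second, remove from $A_s$ all basic open sets whose
intersection with $A_s$ is not large. What remains is large, so it
contains $(2^{\lambda_n})^+$ pairwise inequivalent points. For two of
them, $x$ and $y$, there is $m$ such that the product of the basic
open sets given by $x|m$ and $y|m$ misses $F_n$. By the
Erd\H os--Rado theorem
$(2^{\lambda_n})^+\to(\lambda_n^+)^2_{\lambda_n}$, there are points
$x_\xi$, $\xi<\lambda_n$, for which one $m$ serves all pairs. Choose
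$A_{s^\frown\xi}$ inside $\{x\in A_s:x|m=x_\xi|m\}$.

Taking limits gives a continuous $p:\Pi\to A$ such that
$(p(b),p(c))\notin F_n$ whenever $b$ and $c$ first differ at $n$.
Identify $\Pi$ with a closed subset of $X$, coding $b(n)$ by a single
point of $\lambda_{n+1}\setminus\lambda_n$. Let $E'$ be the pullback
of $E$ by $p$, extended to $X$ by equality.

Let $s$ be a node of length $k+1$ and let $c\in\Pi$. There is at most
one $b\supset s$ with $(p(b),p(c))\in F_k$. For if there were two,
their images would be $F_{k+1}$-related, although they first differ at
some $n\ge k+1$. So $c\mapsto b$ is a partial function with closed
graph. By Fact \ref{fact:analytic}(b), applied to each coordinate of
the value, it extends to a Borel map $e_s$.

Every $E'$-class $[c]$ is contained in
$\{c\}\cup\{e_s(c):s\text{ a nonempty node}\}$. Thus $E'$ satisfies
(U), with each $F_i$ there taken to be equality, and its classes have
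size at most $\lambda$. As $|\Pi|>\lambda$, clause (a) gives perfectly
many $E'$-classes on $\Pi$. Composing with $p$ proves (b).

\subsection{Intersections and orbits}

We adapt the splitting argument of \cite{Bu}. Let
$E=\bigcap_{\beta<\lambda^+}E^\beta$, where the $E^\beta$ are
stratified. By Lemma \ref{lem:closure} we may assume that they
decrease. If some $E^\beta$ has more than $\lambda$ classes on $A$, we
finish by (a). So assume that none does. Call a subset of $A$ big if
it meets more than $\lambda^+$ classes of $E$, and suppose that $A$ is
big. A union of $\lambda^+$ sets that are not big is not big.

Let $B$ be big and $n<\omega$. Remove from $B$ every $E^\beta$-class,
for every $\beta$, whose intersection with $B$ is not big. The
remainder is big, so it contains $\lambda_n$ pairwise $E$-inequivalent
points. They are pairwise $E^\beta$-inequivalent for a single
$\beta<\lambda^+$. Hence $\lambda_n$ classes of this $E^\beta$ have
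big intersection with $B$.

We can therefore choose, along the tree of nodes, Borel sets $C_s$ and
decreasing big sets $A_s\subseteq A\cap C_s$ such that
$C_\emptyset=X$ and the sets $C_{s^\frown\xi}$ are distinct classes of
one $E^\beta$. When $C_s$ has been chosen, fix a closed set projecting
onto $A\cap C_s$ and witnesses $w_s(x)$ for its points. Then shrink
$A_s$ so that $x|n$ and $w_u(x)|n$, for all $u\subseteq s$, are
constant on it, where $n=|s|$. As in \eqref{eq:limit}, the limit point
$x_b$ lies in $A\cap C_{b\res n}$ for all $n$. So $b\mapsto x_b$ gives
perfectly many $E$-classes.

The last sentence of (c) follows from Lemma \ref{lem:approx}(d) and
Conclusion \ref{con:orbits}.

\subsection{Cosets}\label{sub:cosets}

Let $\pi:K\to V$ be as in (d), and put $H=\pi[K]$. Replacing $K$ by
the graph of $\pi$, we may assume that $K$ is closed in
$\prod_{i<\lambda}D_i$, that $V$ is closed in $\prod_{j\in J}D_j$ for
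some $J\subseteq\lambda$ of size $\lambda$, and that $\pi$ is
restriction to $J$. For $j\in J$ let $\Omega_j$ be a copy of $D_j$
with the left translation action, and let $\Omega_i$ be empty for
$i\notin J$.

Identify $v\in V$ with the subset of $\Omega$ that contains exactly
the point $v(j)$ of each $\Omega_j$. Then $V$ is a Borel subset of
$X$, because it is defined by $\lambda$ conditions, each involving
finitely many $\Omega_j$. The $K$-orbits on $V$ are the cosets $Hv$.
Right translation by an element of $V$ permutes each $\Omega_j$ and
commutes with the action of $K$. So it preserves every relation
$E^\beta_\sigma$ of Definition \ref{def:schedule}.

We show that either $H$ has at most $\lambda$ cosets or some
$E^\beta_\emptyset$ has more than $\lambda$ classes on $V$. In the
second event (a) gives perfectly many $E^\beta_\emptyset$-classes, and
hence perfectly many cosets.

Call a schedule $\sigma$ \emph{live} if for every $\beta<\lambda^+$
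there is $v\in V\setminus H$ with $v\E\beta\sigma1$.

\medskip\noindent
\emph{Case 1: The empty schedule is not live.} Then for some $\beta$
the $E^\beta_\emptyset$-class of $1$ in $V$ is $H$. By right
invariance, the classes of $E^\beta_\emptyset$ on $V$ are exactly the
cosets, and there is nothing more to prove.

\medskip\noindent
\emph{Case 2: The empty schedule is live.} We first show that every
live $\sigma$ has a live successor. For $\alpha<\lambda^+$ take
$v\in V\setminus H$ with $v\E{\alpha+1}\sigma1$, and a witness
$(\tau,g)$ for $\alpha$. Then $v\E\alpha\tau\pi(g)$. So
$v\pi(g)^{-1}\E\alpha\tau1$, and $v\pi(g)^{-1}\in V\setminus H$. One
$\tau$ occurs for unboundedly many $\alpha$, and this $\tau$ is live.
Fix live schedules $\sigma_0=\emptyset,\sigma_1,\dots$, each a
successor of the one before.

Next we choose ordinals $\beta_0\le\beta_1\le\cdots$ below $\lambda^+$
and elements $v_{n,\xi}\in V\setminus H$, for $\xi<\lambda_n$, such
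that
\begin{itemize}
\item $v_{n,\xi}\E{\beta_n}{\sigma_n}1$;
\item for each $n$, the $v_{n,\xi}$ are pairwise
$E^{\beta_{n+1}}_\emptyset$-inequivalent.
\end{itemize}
Let $\beta_0=0$. Suppose that $\beta_n$ and the $v_{n,\eta}$ for
$\eta<\xi$ are given. By Conclusion \ref{con:orbits} there is
$\gamma_\xi\ge\beta_n$ below $\lambda^+$ such that none of these
$v_{n,\eta}$ is $E^{\gamma_\xi}_\emptyset$-equivalent to $1$. Choose
$v_{n,\xi}\in V\setminus H$ with
$v_{n,\xi}\E{\gamma_\xi}{\sigma_n}1$. By Lemma \ref{lem:approx}(a) it
is $E^{\gamma_\xi}_\emptyset$-equivalent to $1$, and therefore to none
of the earlier elements. Finally put
$\beta_{n+1}=\sup_{\xi<\lambda_n}\gamma_\xi$.

For $b\in\Pi$ let $y_{b,0}=1$ and $y_{b,n+1}=v_{n,b(n)}\,y_{b,n}$. By
right invariance, $y_{b,n+1}\E{\beta_n}{\sigma_n}y_{b,n}$. By Lemma
\ref{lem:limit} this sequence has a limit $y_b$, which belongs to $V$
because $V$ is closed. The same lemma and Lemma \ref{lem:approx}(a)
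give
\[
 y_b\E{\beta_{n+1}}\emptyset y_{b,n+1}\qquad(n<\omega).
\]
Suppose that $b$ and $c$ first differ at $n$. Then $y_{b,n+1}$ and
$y_{c,n+1}$ are the right translates of $v_{n,b(n)}$ and $v_{n,c(n)}$
by the same element. So they are
$E^{\beta_{n+1}}_\emptyset$-inequivalent, and hence so are $y_b$ and
$y_c$. Thus $E^\beta_\emptyset$ has $2^\lambda$ classes on $V$ for
$\beta=\sup_n\beta_n$. This proves (d) and the theorem. \qed

\section{Remarks}\label{sec:remarks}

Clause (d) applies to any cochain complex of products whose coboundary
maps involve only finite sums.

\begin{conclusion}\label{con:ext}
Let $\lambda$ be an uncountable strong limit cardinal of countable
cofinality, and let $n<\omega$. Each of the following groups has
cardinality at most $\lambda$ or exactly $2^\lambda$:
\begin{enumerate}
\item $\Ext^n_R(A,B)$, where the ring $R$ and the $R$-modules $A$ and
$B$ have size at most $\lambda$;
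\item $\varprojlim^n\mathbf A$, where $\mathbf A$ is an inverse system
of abelian groups of size at most $\lambda$ over a partial order of
size at most $\lambda$;
\item $G/pG$, where $G$ is one of these groups and $p$ is an integer.
\end{enumerate}
\end{conclusion}

\begin{proof}
For (a), take a free resolution of $A$ whose terms have bases of size
at most $\lambda$, and apply $\operatorname{Hom}_R(-,B)$. For (b), take
the standard complex, whose $k$th term is a product of groups of the
system indexed by the chains $i_0\le\dots\le i_k$. In both cases each
term $C^k$ is a product of at most $\lambda$ discrete groups of size at
most $\lambda$. Each coordinate of $\delta c$ depends on finitely many
coordinates of $c$, so the coboundary $\delta$ is continuous. Hence the
group $Z^n$ of cocycles is prodiscrete. Apply Theorem
\ref{thm:main}(d) to $\delta:C^{n-1}\to Z^n$, where $C^{-1}=0$. For
(c), apply it to the map $(c,z)\mapsto\delta c+pz$ from
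$C^{n-1}\times Z^n$ to $Z^n$.
\end{proof}

The cohomology of groups is a special case of (a). The older theorems
in \cite{GS1,GS2,Sh664} are sharper in their own setting, since there
the value $\lambda$ is excluded as well. This cannot be expected here,
as $\Ext^0_{\mathbb Z}(\mathbb Z,B)=B$ may have size $\lambda$.

Countable cofinality is essential. Let $\kappa$ be regular and
uncountable, and let $T$ be one of the Kurepa trees added in
\cite{ShVa}, with $\mu$ branches, where $\kappa<\mu<2^\kappa$. Form
the inverse limit of the vector spaces over the two-element field
which have the levels of $T$ as bases. In a thread, the size of the
support is nondecreasing and hence eventually constant. So the limit
is spanned by the branches and has size $\mu$. Thus Conclusion
\ref{con:ext}(b) can fail at $\kappa$ already for $n=0$. At singular
strong limit cardinals of uncountable cofinality it fails for $n=1$
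whenever there is an intermediate cardinal, by \cite{ShVa2}.

Finally, we indicate where the method stops. Lemma \ref{lem:approx}
depends on the fact that the product of two elements of $K$ obeys the
maximum of their schedules. This is what makes the approximations
transitive. It fails for the group of all permutations of $\lambda$,
because one permutation may move a point to a place where the schedule
of the other is larger. For a general analytic equivalence relation
the natural approximations are transitive only at the cost of longer
witnesses, and we cannot control this cost through a transfinite
induction. So the following question remains: does ZFC prove that
every Borel equivalence relation on ${}^\lambda2$ has at most
$\lambda$ or perfectly many classes?

\end{document}
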